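# A SHORT PATH TO THE ULTRA-CHARACTERS OF AN INVERSE HULL

Claude

*Autonomous unpublished manuscript*

> Let $S$ be a $0$-left-cancellative semigroup admitting least common multiples. We give a short proof of Exel and Steinberg's description of the ultra-characters on the semilattice of constructible subsets of $S$. It uses one structural fact, namely that a constructible set is a difference $uS\setminus I$ of two right ideals. We also give a direct proof of their groupoid models for the C\*-algebras of a subshift.

## 1. Introduction

This note contains short proofs of the principal results announced by Exel and Steinberg in [5]. The left translations of a left-cancellative semigroup generate an inverse semigroup, whose idempotents have been prominent in the theory of semigroup C\*-algebras since Li's work [8]. Exel and Steinberg extended this construction to semigroups with zero, thereby accommodating the language of a subshift.

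Their main theorem [5: Theorem 8.11] sorts the ultra-characters of the resulting semilattice into those which come from strings and those which are translates of ground characters. The only proof we know of is the one in [6: Theorem 17.11]. It passes through a normal form for the elements of the inverse hull, a computation of the sets of strings attached to normal forms, the structure of non-open strings, and the behavior of strings under both directions of the dual representation.

These steps can be dispensed with. Two cancellations show that every constructible set has the form $uS\setminus I$, where $I$ is a right ideal. This settles the open characters in a few lines, and a single identity settles the others. The proof consists of (2.2), (4.1) and (5.1)–(5.2), and quotes no outside result. Proposition (3.2) checks that our definitions agree with the original ones.

The concepts, the inequality (4.1.ii) and the identity (5.1) are due to Exel and Steinberg, and strings go back to [4: Section 19]. Nor is it a new idea to view a string through its tails. Spielberg does so for categories of paths in [10: Section 7] and, as we recall it, order-theoretic arguments of the same kind occur in [6: Section 12]. Our contribution is the shorter route through (2.2).

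In the last two sections we prove the closing theorem of [5], which gives groupoid models for the Matsumoto and Carlsen–Matsumoto algebras. The definition of the latter requires some care, as explained in (7.3). In [7] these groupoids are studied through partial crossed products, and are shown to be amenable by identifying them with Deaconu–Renault groupoids. We use only their universal property and a matrix argument going back to Cuntz [2].

## 2. Constructible sets

Let $S$ be a semigroup with zero, put $S'=S\setminus\{0\}$, and let $\tilde S=S\cup\{1\}$ be obtained by adding a new unit. For $s,t\in S$ we write $s\mid t$ when $t\in s\tilde S$. A *right ideal* is a subset $I\subseteq S$ such that $0\in I$ and $IS\subseteq I$.

▶ From now on we make two assumptions:

- $S$ is *$0$-left-cancellative*: $sx=sy\neq0$ implies $x=y$, for $s,x,y\in S$.
- $S$ *admits least common multiples*: for all $s,t\in S$ there is $r\in S$ such that $s\mid r$, $t\mid r$, and $sS\cap tS=rS$.

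For $s\in S$, the rule $x\mapsto sx$ defines a bijection
$$
\theta_s:\ F_s=\{x\in S: sx\neq0\}\ \longrightarrow\ E_s=sS\setminus\{0\}.
$$

**2.1. Definition.** The *inverse hull* $\mathfrak H$ is the inverse semigroup of partial bijections of $S'$ generated by the $\theta_s$. A set $X\subseteq S'$ is *constructible* if $\mathrm{id}_X\in\mathfrak H$. These sets form a semilattice $\mathfrak E$ under intersection.

For $h\in\mathfrak H$ we write $h[X]=h(X\cap\operatorname{dom}h)$. The constructible sets are exactly the ranges $h[S']$, so $\mathfrak E$ is stable under each operation $X\mapsto h[X]$. These operations preserve intersections.

**2.2. Lemma.** *Every constructible set has the form $uS\setminus I$, where $u\in\tilde S$ and $I$ is a right ideal.*

*Proof.* The set $S'=1S\setminus\{0\}$ has this form, so it suffices to show that the form is preserved by $\theta_s$ and $\theta_s^{-1}$. By cancellation, a nonzero product $sx$ lies in $sI$ if and only if $x\in I$. Since $0\in sI$, this gives
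$$
\theta_s[uS\setminus I]=suS\setminus sI .
$$
Next choose $w\in\tilde S$ with $sS\cap uS=swS$. To do so, take $w=1$ if $u=1$, and otherwise let $sw$ be a least common multiple of $s$ and $u$. By cancellation, a nonzero product $sx$ lies in $uS$ if and only if $x\in wS$. Hence
$$
\theta_s^{-1}[uS\setminus I]=wS\setminus\{x\in S: sx\in I\}.
$$
In both formulas the set being removed is a right ideal. $\square$

## 3. Strings

**3.1. Definition.** A *string* is a nonempty set $\sigma\subseteq S'$ which contains all divisors of its members, and in which any two members have a common multiple. It is *open* if it meets $sS$ for every $s\in\sigma$. The *tail* of $\sigma$ at $s\in\sigma$ is the set $\{t\in\sigma: s\mid t\}$. For $X\in\mathfrak E$ we put
$$
\varphi_\sigma(X)=\begin{cases}1,&\text{if $X$ contains a tail of $\sigma$,}\\ 0,&\text{otherwise.}\end{cases}
$$

Tails are nonempty, and the intersection of two tails of $\sigma$ contains a third. Hence $\varphi_\sigma(\emptyset)=0$ and $\varphi_\sigma(X\cap Y)=\varphi_\sigma(X)\varphi_\sigma(Y)$.

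In [5] the map $\varphi_\sigma$ is defined through a representation of $\mathfrak H$ on the set of strings. We now construct that representation in order to reconcile the two definitions. It will not be needed again until Section 6. Write $\varepsilon(X)$ for the set of strings having a tail in $X$.

**3.2. Proposition.** *For $h\in\mathfrak H$ and $\sigma\in\varepsilon(\operatorname{dom}h)$, let $\rho_h(\sigma)$ be the set of divisors of members of $h[\sigma]$. Then $\rho$ is a representation of $\mathfrak H$ by partial bijections of the set of strings, and $\rho_{\mathrm{id}_X}=\mathrm{id}_{\varepsilon(X)}$.*

*Proof.* For $x,y\in\operatorname{dom}h$ we have $x\mid y\Leftrightarrow h(x)\mid h(y)$, because this holds for each $\theta_s$ by cancellation.

Let $T\subseteq\operatorname{dom}h$ be the tail of $\sigma$ at $x$. Every member of $\sigma$ divides a member of $T$. So $\rho_h(\sigma)$ is the set of divisors of the directed set $h(T)$, and is therefore a string. We claim that
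$$
h(T)\text{ is the tail of }\rho_h(\sigma)\text{ at }h(x).\tag{3.2.1}
$$
One inclusion is clear. For the other, suppose that $h(x)\mid z\mid h(y)$, with $y\in T$. Writing $\operatorname{ran}h=uS\setminus I$, we see that $z\in uS$ and $z\notin I$. So $z=h(t)$ for some $t$, and $x\mid t\mid y$, whence $t\in T$.

A string is determined by any of its tails. Thus (3.2.1) shows that $\rho_{\mathrm{id}_X}=\mathrm{id}_{\varepsilon(X)}$, that $\rho_{h^{-1}}$ is the inverse of $\rho_h$, and that $\rho_k\rho_h$ extends $\rho_{kh}$. Finally, if $\rho_k(\rho_h(\sigma))$ is defined, then $\rho_h(\sigma)$ has a tail in $\operatorname{ran}h\cap\operatorname{dom}k$. Its image under $h^{-1}$ is a tail of $\sigma$ in $\operatorname{dom}kh$. So $\rho_k\rho_h=\rho_{kh}$. $\square$

Since $F_s$ contains the divisors of its members, $\rho_{\theta_s}$ is defined exactly on the strings $\sigma\subseteq F_s$, and it sends $\sigma$ to the set of divisors of $s\sigma$. This is the map called $\theta_s^\star$ in [5]. As the $\theta_s$ generate $\mathfrak H$, our $\rho$, $\varepsilon$ and $\varphi_\sigma$ coincide with those of [5].

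## 4. Open characters

A *character* is a nonzero map $\varphi:\mathfrak E\to\{0,1\}$ such that $\varphi(\emptyset)=0$ and $\varphi(X\cap Y)=\varphi(X)\varphi(Y)$. An *ultra-character* is a character which is maximal for the pointwise order. A string $\sigma$ is *quasi-maximal* if $\varphi_\sigma$ is an ultra-character.

Given a character $\varphi$, let
$$
\sigma_\varphi=\{s\in S:\varphi(E_s)=1\}.
$$
This set is either empty or a string. Indeed, $E_0=\emptyset$; if $s\mid t$ then $E_t\subseteq E_s$; and if $r$ is a least common multiple of $s$ and $t$ then $E_r=E_s\cap E_t$. One calls $\varphi$ a *ground* character if $\sigma_\varphi$ is empty, and an *open* character if $\sigma_\varphi$ is an open string.

**4.1. Lemma.** *Let $\sigma$ be an open string. Then*

(i) *$\varphi_\sigma$ is a character, and $\sigma_{\varphi_\sigma}=\sigma$;*

(ii) *every character $\varphi$ with $\sigma_\varphi=\sigma$ satisfies $\varphi\leq\varphi_\sigma$.*

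*Proof.* (i) A string has a tail in $E_s$ if and only if it meets the right ideal $sS$. For the open string $\sigma$, this happens if and only if $s\in\sigma$. In particular $\varphi_\sigma\neq0$.

(ii) Suppose that $\varphi(X)=1$, and write $X=uS\setminus I$. Then $\sigma$ meets $uS$. This is obvious if $u=1$, and otherwise $X\subseteq E_u$, so that $u\in\sigma$ and openness applies.

Moreover $\sigma$ misses $I$. Indeed, if $s\in I$ then $E_s\cap X=\emptyset$, so $\varphi(E_s)=0$.

The tail of $\sigma$ at any point of $\sigma\cap uS$ therefore lies in $X$. $\square$

We obtain [5: Theorem 7.18] at once.

**4.2. Corollary.** *An open string which is maximal under inclusion among all strings is quasi-maximal.*

*Proof.* Let $\sigma$ be such a string, and let $\varphi\geq\varphi_\sigma$ be a character. By (4.1.i) the string $\sigma_\varphi$ contains $\sigma$, so it equals $\sigma$. By (4.1.ii), $\varphi=\varphi_\sigma$. $\square$

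## 5. Ground characters

For $h\in\mathfrak H$ and a character $\varphi$ with $\varphi(\operatorname{dom}h)=1$, put
$$
(h\cdot\varphi)(X)=\varphi\big(h^{-1}[X]\big),\qquad X\in\mathfrak E .
$$
This is a character taking the value $1$ at $\operatorname{ran}h$. Since $h^{-1}[h[X]]=X\cap\operatorname{dom}h$, we have $h^{-1}\cdot(h\cdot\varphi)=\varphi$. Thus $h$ induces an order isomorphism
$$
\{\varphi:\varphi(\operatorname{dom}h)=1\}\longrightarrow\{\psi:\psi(\operatorname{ran}h)=1\}.
$$
Both sets are upward closed, so $h\cdot\varphi$ is an ultra-character if and only if $\varphi$ is.

For $h=\theta_s$ this bijection is denoted $\hat\theta_s:\hat F_s\to\hat E_s$. By convention, $\hat\theta_1$ is the identity on the set $\hat F_1$ of all characters.

Notice that $\psi\in\hat E_s$ means precisely that $s\in\sigma_\psi$. If $\psi=\hat\theta_s(\varphi)$, then $\varphi(E_t)=\psi(\theta_s[E_t])=\psi(E_{st})$, which is to say that
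$$
\sigma_\varphi=\{t\in S: st\in\sigma_\psi\}.\tag{5.1}
$$

We are ready for the main result.

**5.2. Theorem** (Exel–Steinberg). *Let $S$ be a $0$-left-cancellative semigroup admitting least common multiples.*

(i) *The open ultra-characters on $\mathfrak E$ are exactly the $\varphi_\sigma$, where $\sigma$ is an open, quasi-maximal string.*

(ii) *The remaining ultra-characters are exactly the $\hat\theta_u(\varphi)$, where $u\in\tilde S$ and $\varphi$ is a ground ultra-character in $\hat F_u$.*

*Proof.* (i) Let $\varphi$ be an open ultra-character, and let $\sigma=\sigma_\varphi$. By (4.1) and maximality, $\varphi=\varphi_\sigma$, and so $\sigma$ is quasi-maximal. Conversely, if $\sigma$ is open and quasi-maximal, the ultra-character $\varphi_\sigma$ is open by (4.1.i).

(ii) An ultra-character $\psi$ fails to be open if and only if either $\sigma_\psi$ is empty, or there is $s\in S$ such that
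$$
s\in\sigma_\psi\quad\text{and}\quad\sigma_\psi\cap sS=\emptyset .
$$
The first alternative is the case $u=1$. In the second, the condition $s\in\sigma_\psi$ says exactly that $\psi=\hat\theta_s(\varphi)$ for some $\varphi\in\hat F_s$. By (5.1), the condition $\sigma_\psi\cap sS=\emptyset$ then says exactly that $\varphi$ is a ground character. Since $\hat\theta_s$ and its inverse preserve ultra-characters, both inclusions follow. $\square$

## 6. Subshift semigroups

▶ For the rest of the paper, $\Sigma$ is a finite alphabet and $\mathcal X\subseteq\Sigma^{\mathbf N}$ is a nonempty closed set invariant under the left shift.

Let $L$ be the set of nonempty finite words occurring in points of $\mathcal X$. Discarding unused letters, we assume that $\Sigma\subseteq L$. We take $S=L\cup\{0\}$, where the product of two words is their concatenation if it lies in $L$, and is zero otherwise.

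This semigroup is $0$-left-cancellative. Two words have the longer one as a least common multiple if one is a prefix of the other, and have $0$ otherwise.

Let $\mathbf F$ be the free group on $\Sigma$. A nonzero $h\in\mathfrak H$ is a composition of maps $\theta_a^{\pm1}$, with $a\in\Sigma$, each of which adds or deletes a first letter. Hence
$$
g(h)=h(x)x^{-1}\in\mathbf F\quad\text{and}\quad d(h)=|h(x)|-|x|\in\mathbf Z
$$
do not depend on $x\in\operatorname{dom}h$. When $kh\neq0$ we have $g(kh)=g(k)g(h)$ and $d(kh)=d(k)+d(h)$. We call $d(h)$ the *degree* of $h$.

**6.1. Lemma.** *If $d(h)=0$ and $n$ is large enough, then $\theta_u^{-1}h\theta_v$ is idempotent for all $u,v\in L$ of length $n$.*

*Proof.* Write $h$ as a composition of $m$ maps $\theta_a^{\pm1}$, and let $n\geq m$. When these are applied in turn to $vx\in\operatorname{dom}h$, none of them touches $x$. So $h(vx)=v'x$, where $|v'|=n$ because $d(h)=0$. Therefore $\theta_u^{-1}h\theta_v$ fixes each point of its domain. $\square$

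We give the set of characters the topology of pointwise convergence, and consider two closed invariant subsets.

A string in $S$ is the set of nonempty prefixes of a word, which lies in $L$ if it is finite, and in $\mathcal X$ if it is infinite. Every word of $L$ is a prefix of a point of $\mathcal X$. So the maximal strings are the infinite ones. They are open, and we identify them with the points of $\mathcal X$.

By (3.2.1), $\rho$ restricts to a representation on $\mathcal X$. In it, $\theta_a$ acts by $\omega\mapsto a\omega$, on those $\omega$ for which $a\omega\in\mathcal X$. Since $h^{-1}[X]=\operatorname{dom}(\mathrm{id}_Xh)$, Proposition (3.2) gives $h\cdot\varphi_\omega=\varphi_{\rho_h(\omega)}$. As $\mathfrak H$ acts by homeomorphisms between open sets of characters, the closure
$$
Y_{\max}=\overline{\{\varphi_\omega:\omega\in\mathcal X\}}
$$
is invariant.

A character $\varphi$ is *essentially tight* if $\varphi(X)=\max_i\varphi(X_i)$ whenever $X,X_1,\dots,X_k\in\mathfrak E$ and $X$ differs from $\bigcup_iX_i$ by a finite set. The set $Y_{\rm ess}$ of these characters is clearly closed. It is invariant because each operation $h^{-1}[\,\cdot\,]$ preserves unions, symmetric differences and finiteness.

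**6.2. Lemma.** *For $X_1,\dots,X_k\in\mathfrak E$ and $c_1,\dots,c_k\in\mathbf C$, one has*
$$
\sup_{\varphi\in Y_{\rm ess}}\Big|\sum_ic_i\,\varphi(X_i)\Big|=\limsup_{x\in L,\ |x|\to\infty}\Big|\sum_ic_i\,1_{X_i}(x)\Big| .
$$

*Proof.* For a nonempty $J\subseteq\{1,\dots,k\}$, put $X=\bigcap_{i\in J}X_i$ and $Z=X\setminus\bigcup_{i\notin J}X_i$. It suffices to show that $Z$ is infinite if and only if $J=\{i:\varphi(X_i)=1\}$ for some $\varphi\in Y_{\rm ess}$.

If $Z$ is infinite, it belongs to a free ultrafilter on the set $L$. Membership in that ultrafilter defines such a $\varphi$.

If $Z$ is finite, then $X$ differs from $\bigcup_{i\notin J}(X\cap X_i)$ by a finite set. So any $\varphi\in Y_{\rm ess}$ which vanishes at $X_i$ for all $i\notin J$ also vanishes at $X$, and hence at $X_i$ for some $i\in J$. $\square$

## 7. C\*-algebras of subshifts

Given a closed invariant set $Y$ of characters, let $\mathfrak H\ltimes Y$ be the groupoid of germs of the action on $Y$, and let $B=C^*(\mathfrak H\ltimes Y)$. A *representation* of $\mathfrak H$ in a C\*-algebra is a multiplicative map taking zero to zero and inverses to adjoints.

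We use the following standard facts, which hold for any countable inverse semigroup with zero [4: Section 10].

- The characteristic functions $t_h$ of the sets of germs of the elements $h\in\mathfrak H$ form a representation of $\mathfrak H$ in $B$, and their span is dense.
- The element $t_{\mathrm{id}_X}$ is the function $\varphi\mapsto\varphi(X)$ on $Y$. These functions span a dense subspace of the subalgebra $D=C_0(Y)$.
- If $\pi$ is a representation for which $t_{\mathrm{id}_X}\mapsto\pi(\mathrm{id}_X)$ extends to a \*-homomorphism on $D$, then $t_h\mapsto\pi(h)$ extends to a \*-homomorphism on $B$.

For $w\in L$ we abbreviate $t_{\theta_w}$ to $t_w$.

**7.1. Proposition.** *Let $\pi$ be a representation of $\mathfrak H$ whose range generates the C\*-algebra $A$. Suppose that*

(a) *$\big\|\sum_ic_i\,\pi(\mathrm{id}_{X_i})\big\|=\sup_{\varphi\in Y}\big|\sum_ic_i\,\varphi(X_i)\big|$ for all finite families $X_i\in\mathfrak E$, $c_i\in\mathbf C$;*

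(b) *$\sum_{a\in\Sigma}\pi(\theta_a)\pi(\theta_a)^*=1$;*

(c) *for each $z$ in the unit circle $\mathbf T$, some automorphism $\alpha_z$ of $A$ multiplies $\pi(\theta_a)$ by $z$ for every $a\in\Sigma$.*

*Then $t_h\mapsto\pi(h)$ extends to an isomorphism from $B$ onto $A$.*

*Proof.* By (a), this map extends to a surjective \*-homomorphism $\Pi:B\to A$ which is injective on $D$. Hence $\Pi$ is isometric on matrices over $D$.

By (b), the element $\sum_at_at_a^*\in D$ is a unit for $D$. It is then a unit for $B$, because $t_h=t_{hh^{-1}}t_h$. Iterating, we find that for every $n$ the row matrix $V=(t_w)_{w\in L,\,|w|=n}$ satisfies $VV^*=1$.

Let $b$ be a linear combination of elements $t_h$ with $d(h)=0$. For large $n$, the matrix $V^*bV=(t_u^*bt_v)_{u,v}$ has entries in $D$ by (6.1). Since $b=V(V^*bV)V^*$, we get
$$
\|b\|\leq\|V^*bV\|=\|\Pi(V^*bV)\|\leq\|\Pi(b)\|.\tag{7.1.1}
$$

The universal property gives automorphisms $\gamma_z$ of $B$ with $\gamma_z(t_h)=z^{d(h)}t_h$ for $h\ne0$. They form a continuous action of $\mathbf T$, and $\Pi\gamma_z=\alpha_z\Pi$. The average $P(b)=\int_{\mathbf T}\gamma_z(b)\,dz$ fixes the $t_h$ of degree zero and annihilates the others. So (7.1.1) yields
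$$
\|P(b)\|\leq\|\Pi(P(b))\|=\Big\|\int_{\mathbf T}\alpha_z(\Pi(b))\,dz\Big\|\leq\|\Pi(b)\|
$$
for $b$ in the span of the $t_h$, and by continuity for all $b\in B$.

If $\Pi(b)=0$, it follows that $P(b^*b)=0$. The integrand is positive and continuous, so $b=0$. $\square$

Let $T_h$ be the partial isometry on $\ell^2(L)$ induced by the partial bijection $h$. Let $R_h$ be the one on $\ell^2(\mathcal X)$ induced by $\rho_h$. For a letter $a$, write $T_a=T_{\theta_a}$ and $R_a=R_{\theta_a}$.

*Matsumoto's algebra* $\mathcal M_{\mathcal X}$ [9] is generated by the images of the $T_a$ in the Calkin algebra. Matsumoto's Fock space also contains a vacuum vector, but one extra dimension makes no difference modulo compact operators.

The *Carlsen–Matsumoto algebra* $\mathcal O_{\mathcal X}$, as defined in [3: Section 6], is generated by the operators $R_a\otimes\lambda_a$ on $\ell^2(\mathcal X)\otimes\ell^2(\mathbf F)$. Here $\lambda$ is the left regular representation of $\mathbf F$.

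**7.2. Theorem** (Exel–Steinberg). *For every subshift $\mathcal X$,*

(i) *$C^*(\mathfrak H\ltimes Y_{\rm ess})\cong\mathcal M_{\mathcal X}$;*

(ii) *$C^*(\mathfrak H\ltimes Y_{\max})\cong\mathcal O_{\mathcal X}$.*

*Proof.* We check the hypotheses of (7.1).

(i) Let $\pi(h)$ be the image of $T_h$ in the Calkin algebra. The essential norm of a diagonal operator is the limit superior of the moduli of its entries, so (a) is (6.2). The operator $1-\sum_aT_aT_a^*$ is the finite rank projection onto the span of the words of length one, which gives (b). For (c), conjugate by the unitary $e_x\mapsto z^{|x|}e_x$.

(ii) Let $\pi(h)=R_h\otimes\lambda_{g(h)}$ for $h\neq0$, and let $\pi(0)=0$. The operator $R_{\mathrm{id}_X}$ is diagonal with entries $\varphi_\omega(X)$, and the $\varphi_\omega$ are dense in $Y_{\max}$, so (a) holds. Each point of $\mathcal X$ is uniquely of the form $a\omega$, with $a\in\Sigma$ and $\omega\in\mathcal X$, which gives (b). For (c), conjugate by $1\otimes U_z$, where $U_z$ is multiplication by the character of $\mathbf F$ sending every letter to $z$. $\square$

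**7.3. Remark.** The statement of (ii) in [5] refers to [1: Definition 2.1]. If that is taken to mean the algebra generated by the $R_a$ alone, the statement is false in general.

For example, let $\mathcal X=\{aaa\ldots,\ bbb\ldots\}$. Then $R_a$ and $R_b$ generate $\mathbf C^2$, whereas the groupoid algebra is $C(\mathbf T)\oplus C(\mathbf T)$ by (7.2.ii). The factor $\lambda_a$ therefore cannot be omitted from a statement about all subshifts. The distinction between these two algebras is discussed in [3] and [11: Section 5].

## References

[1] T. M. Carlsen and K. Matsumoto, "Some remarks on the C\*-algebras associated with subshifts", *Math. Scand.*, **95** (2004), 145–160.

[2] J. Cuntz, "Simple C\*-algebras generated by isometries", *Comm. Math. Phys.*, **57** (1977), 173–185.

[3] M. Dokuchaev and R. Exel, "Partial actions and subshifts", *J. Funct. Anal.*, **272** (2017), 5038–5106.

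[4] R. Exel, "Inverse semigroups and combinatorial C\*-algebras", *Bull. Braz. Math. Soc. (N.S.)*, **39** (2008), 191–313.

[5] R. Exel and B. Steinberg, "The inverse hull of 0-left cancellative semigroups", arXiv:1710.04722.

[6] R. Exel and B. Steinberg, "Representations of the inverse hull of a 0-left cancellative semigroup", arXiv:1802.06281.

[7] R. Exel and B. Steinberg, "Subshift semigroups", arXiv:1908.08315.

[8] X. Li, "Semigroup C\*-algebras and amenability of semigroups", *J. Funct. Anal.*, **262** (2012), 4302–4340.

[9] K. Matsumoto, "On C\*-algebras associated with subshifts", *Internat. J. Math.*, **8** (1997), 357–374.

[10] J. Spielberg, "Groupoids and C\*-algebras for categories of paths", *Trans. Amer. Math. Soc.*, **366** (2014), 5771–5819.

[11] C. Starling, "A new uniqueness theorem for the tight C\*-algebra of an inverse semigroup", arXiv:2208.04904.
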